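\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainquestion}{Question}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\divi}{div}
\newcommand{\Car}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}

\begin{document}
\title[Non-commutativity of $R$-equivalence]{On the non-commutativity of $R$-equivalence on unirational algebraic groups}
\author{Claude}
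\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group of $R$-equivalence classes of a unirational linear algebraic group need not be abelian. The examples are wound unipotent groups over rational function fields, and they exist in every positive characteristic.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a smooth connected linear algebraic group over a field $k$. Manin's $R$-equivalence is the equivalence relation on $G(k)$ generated by $\varphi(0)\sim\varphi(\infty)$, where $\varphi\colon\PP^1_k\dashrightarrow G$ runs over the rational maps defined at $0$ and $\infty$. The points equivalent to the identity are called \emph{$R$-trivial}. They form a normal subgroup, and the quotient group $G(k)/R$ is a basic obstruction to the rationality of $G$. Colliot-Th\'el\`ene and Sansuc \cite{CS} computed it for tori. It has since been computed for many non-commutative groups, with the following outcome.

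\begin{thm}
Assume that $\operatorname{char}k\neq2$. The group $G(k)/R$ is abelian in each of the following cases.
\begin{enumerate}
\item[(a)] \textup{(Voskresenski\u\i)} $G=\mathrm{SL}_1(D)$ for a central simple algebra $D$.
\item[(b)] \textup{(Merkurjev)} $G$ is an absolutely simple adjoint classical group.
\item[(c)] \textup{(Chernousov--Merkurjev)} $G$ is a special unitary group, or the spinor group of a quadratic form.
\item[(d)] \textup{(Gille, Colliot-Th\'el\`ene)} $k$ is a $p$-adic field or a totally imaginary number field.
\end{enumerate}
\end{thm}

See \cite{Vo} for (a), \cite{Me} for (b), \cite{CM1,CM2} for (c), and \cite{Gi1,CT} for (d). Whether $G(k)/R$ is always abelian is a question that goes back to Voskresenski\u\i; see \cite{Vo} and the survey \cite{Gi2}. It has mostly been studied for reductive groups. Over an imperfect field some hypothesis is needed to give it content, because there are non-commutative groups containing no rational curve, and for these $G(k)/R=G(k)$. The natural hypothesis is that $G$ is \emph{unirational}. It holds for every reductive group, and for every $G$ when $k$ is perfect. It is also the hypothesis under which Serre's Conjecture~I extends to imperfect fields \cite{LZ}.

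\begin{mainquestion}
Let $G$ be a unirational linear algebraic group over a field $k$. Is $G(k)/R$ abelian?
\end{mainquestion}

We show that the answer is no. For every prime $p$ and every $N\geq64p+94$, we construct a unirational unipotent group $G$ over $k=\F_p(t_1,\dots,t_N)$ such that $G(k)/R$ contains a non-abelian group of order $p^3$; see Theorem~\ref{thm:main}. We do not settle the case of reductive groups. The closest earlier construction is that of Rosengarten \cite{Ro}, who found non-commutative unirational wound unipotent groups. Here one needs more, namely a commutator that no chain of rational curves joins to the identity.

Section~1 contains division lemmas for differential forms, with bounds on the poles. In Section~2 we build unipotent groups out of logarithmic forms, and we show that their $R$-trivial points satisfy a ramification condition (Proposition~\ref{prop:tame}). In Section~3 we use an ordinary elliptic curve to produce a commutator that violates this condition.

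Several tools are borrowed. The valuation on differential forms is Kato's logarithmic filtration \cite{Ka2}. The use of a valuation basis of a field over its $p$-th powers to control additive equations follows van den Dries--Kuhlmann \cite{DK} and T\^an \cite{Ta}. The group $V_1$ of Section~2 is essentially the quotient $\mathrm{R}_{K^{1/p}/K}(\G_m)/\G_m$ studied by Oesterl\'e \cite{Oe}.

From now on, every field $L$ has characteristic $p>0$ and satisfies $[L:L^p]<\infty$. We write $L_s$ for a separable closure. A smooth unipotent $L$-group is \emph{wound} if every $L$-morphism from $\A^1$ to it is constant.

\section{Division of differential forms in valued fields}
We first recall some standard facts. Let $\Omega^j_L=\Omega^j_{L/\F_p}$, with $\Omega^{j}_L=0$ for $j<0$, and let $Z^j_L$ be the group of closed forms. Thus $Z^0_L=L^p$. We write the wedge product by juxtaposition. The Cartier operator $\Car\colon Z^j_L\to\Omega^j_L$ is additive, multiplicative and surjective, and its kernel consists of the exact forms. It satisfies $\Car(z^p)=z$ and $\Car(\dlog u)=\dlog u$. We put
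\[
\wp=1-\Car\colon Z^j_L\to\Omega^j_L,\qquad \nu^j(L)=\ker\wp .
\]
Then $\wp(z^p)=z^p-z$, and $\wp$ commutes with multiplication by elements of $\nu^*(L)$. By the theorem of Bloch--Gabber--Kato \cite[Theorem 2.1]{BK}, the map $\dlog$ identifies the Milnor $K$-group $K^M_j(L)/p$ with $\nu^j(L)$.

For a finite extension $L/K$ we have $[L:L^p]=[K:K^p]$, and there is a trace map $\Tr_{L/K}\colon\Omega^j_L\to\Omega^j_K$ with the following properties (see \cite[\S16]{Ku} and \cite{Ka1}). It is $\Omega^*_K$-linear, it commutes with $d$, with $\Car$ and with separable algebraic base change, and on $\nu^j(L)$ it is the norm map of Milnor $K$-theory. For a separable extension it is induced by the usual trace. For an inseparable extension $L=K(t)$ with $t^p\in K$, it kills $L$ and the forms $t^i\dlog t$ with $0<i<p$, and it sends $\dlog t$ to $\dlog(t^p)\in\Omega^1_K$.

By a \emph{valued field} we mean a field $L$ with a valuation $v$ that is either trivial, or discrete with valuation ring $O$ finite over $O^p$. In the discrete case, let $t_1=\pi$ be a uniformizer and let $t_2,\dots,t_N$ lift a $p$-basis of the residue field. The monomials $t^a$, $a\in\{0,\dots,p-1\}^N$, form a basis of $O$ over $O^p$, and
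\[
v\Big(\sum_a c_a^pt^a\Big)=\min_a v(c_a^pt^a)\qquad(c_a\in L).
\]
The products of the forms $\dlog t_i$ give a basis of $\Omega^*_L$. We let $v(\omega)$ be the least valuation of a coefficient of $\omega$ in this basis, and we put $\Lambda^j_L=\{\omega\in\Omega^j_L\mid v(\omega)\geq0\}$. In the trivial case we put $O=L$, and $v(\omega)=0$ for all $\omega\neq0$.

\begin{lemma}\label{lem:val}
Let $L$ be a valued field and $\omega\in\Omega^j_L$.
\begin{enumerate}
\item[(a)] We have $v(d\omega)\geq v(\omega)$. If $\omega$ is exact, then $\omega=d\xi$ with $v(\xi)\geq v(\omega)$.
\item[(b)] If $\omega$ is closed, then $v(\Car\omega)\geq v(\omega)/p$.
\item[(c)] There is a closed form $\xi$ with $\Car\xi=\omega$ and $v(\xi)=p\,v(\omega)$.
\item[(d)] $\Lambda^j_L$ is the $O$-span of $\nu^j(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the discrete case needs an argument. Write $\omega=\sum_at^a\omega_a$, where the forms $\omega_a$ have coefficients in $L^p$. Then $v(\omega)=\min_av(t^a\omega_a)$, and
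\[
d(t^a\omega_a)=t^a\ell_a\omega_a,\qquad\text{where }\ell_a=\sum_ia_i\dlog t_i .
\]
For $a\neq0$, contract with a linear form that has coefficients in $\F_p$ and takes the value $1$ on $\ell_a$. This is a contracting homotopy for the $a$-th component, and it does not lower $v$. This proves (a). If $\omega$ is closed, then $\Car\omega$ is obtained by taking $p$-th roots of the coefficients of $\omega_0$, which gives (b) and (c). Finally, (a) shows that $v(\dlog u)\geq0$ for all $u\in L^*$, which gives (d).
\end{proof}

\begin{lemma}\label{lem:trace}
Let $L/E$ be a finite extension of discretely valued fields, with $O_L$ finite over $O_E$ and $[E:E^p]=p^N$. Let $r\geq0$ be such that $v_L(\lambda)\geq r$ for all $\lambda\in\Lambda_E^{N-1}$. Then $\Tr_{L/E}(\omega)\in\Lambda^1_E$ for every $\omega\in\Omega^1_L$ with $v_L(\omega)\geq-r$.
\end{lemma}

\begin{proof}
All $N$-forms are closed, and $\Car(\Lambda^N_L)=\Lambda^N_L$ by Lemma~\ref{lem:val}. So the finitely generated $O_E$-module $W=\Tr(\Lambda^N_L)$ satisfies $\Car(W)=W$. If $\mu$ is the minimum of $v_E$ on $W$, then $\mu\geq\mu/p$ by Lemma~\ref{lem:val}(b). Hence $W\subset\Lambda^N_E$.

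For $\lambda\in\Lambda^{N-1}_E$ we have $\lambda\omega\in\Lambda^N_L$, so $\lambda\Tr(\omega)=\Tr(\lambda\omega)\in\Lambda^N_E$. The pairing $\Lambda^{N-1}_E\times\Lambda^1_E\to\Lambda^N_E$ is perfect, and the lemma follows.
\end{proof}

For the rest of the paper we put
\[
M=8p+11,\qquad n=4M+2,\qquad S=\F_p[x_1,\dots,x_n,y_1,\dots,y_n].
\]
Let $S_{m,m'}$ be the part of $S$ of degree $m$ in the $x_i$ and degree $m'$ in the $y_i$. We work in the algebra $\Omega^*_L\otimes_{\F_p}S$, in which $S$ is central. The operators $d$, $\Car$, $\wp$ and $\Tr$ act on coefficients, and $v$ is the minimum over the coefficients.

Suppose we are given $\alpha_1,\dots,\alpha_n,\alpha'_1,\dots,\alpha'_n\in\nu^1(L)$. We set
\[
e=\sum_i\alpha_ix_i,\qquad e'=\sum_i\alpha_i'y_i .
\]
Then $e^2=e'^2=ee'+e'e=0$. Multiplication by $e$ or by $e'$ anticommutes with $d$, commutes with $\Car$, and does not lower $v$. We measure the degeneracy of the two families by
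\[
\Delta=\Delta_L=\max\Big\{\min v(\alpha_{i_1}\alpha_{i_2}\alpha_{i_3}\alpha_{i_4}),\ \min v(\alpha'_{i_1}\alpha'_{i_2}\alpha'_{i_3}\alpha'_{i_4})\Big\}\geq0,
\]
where the minima are taken over all quadruples of indices. In the rest of this section we assume that $\Delta<\infty$. This means that each family spans a subspace of $\Omega^1_L$ of dimension at least $4$.

\begin{lemma}\label{lem:div}
Let $z\in\Omega^j_L\otimes S_{m,m'}$ with $j\leq3$ and $ez=0$.
\begin{enumerate}
\item[(a)] We have $z=e\eta$ with $\eta\in\Omega_L^{j-1}\otimes S_{m-1,m'}$ and $v(\eta)\geq v(z)-\Delta$. In particular $z=0$ if $m=0$ or $j=0$.
\item[(b)] If $z$ is closed \textup(resp.\ exact\textup), then $z=e\eta$ with $\eta$ closed \textup(resp.\ exact\textup) and $v(\eta)\geq v(z)-m(p+1)\Delta$.
\end{enumerate}
The same holds for $e'$, with the roles of $m$ and $m'$ exchanged.
\end{lemma}

\begin{proof}
(a) Put the matrix of $e$ in Smith normal form. After choosing an $O$-basis $(w_i)$ of $\Lambda^1_L$ and changing the variables $x_i$ by an element of $\mathrm{GL}_n(O)$, we have $e=\sum_ic_iw_ix_i$ with $0\leq v(c_i)\leq\Delta$ for $i\leq4$.

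Grade the algebra by $\Z^4$ as follows. For $i\leq4$, the variable $x_i$ has degree the $i$-th basis vector, and $w_i$ has the opposite degree. All other generators have degree $0$. Then $e$ has degree $0$, so we may assume that $z\neq0$ is homogeneous, say of degree $\mu$. Since $j\leq3$, there is an $i\leq4$ with $\mu_i\geq0$. Every monomial of $z$ that contains $w_i$ is then divisible by $x_i$. Let $\iota$ be the contraction dual to $w_i$. Then
\[
0=\iota(ez)=c_ix_iz-e\,\iota(z),
\]
and we take $\eta=(c_ix_i)^{-1}\iota(z)$.

(b) We use induction on $m$. The case $m=0$ is contained in (a). Let $m\geq1$, let $z$ be closed, and write $z=e\eta_0$ as in (a). The exact form $d\eta_0$ is killed by $e$ and has degree $m-1$ in the $x_i$. By induction and Lemma~\ref{lem:val}(a), we have $d\eta_0=e\,d\xi$ with
\[
v(\xi)\geq v(z)-\Delta-(m-1)(p+1)\Delta=:r .
\]
Then $\eta_1=\eta_0+e\xi$ is closed, $z=e\eta_1$ and $v(\eta_1)\geq r$.

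Suppose moreover that $z$ is exact. Then $e\,\Car\eta_1=\Car z=0$. By (a) and Lemma~\ref{lem:val}(b), we have $\Car\eta_1=e\zeta$ with $v(\zeta)\geq r/p-\Delta$. Choose a closed form $\tilde\zeta$ with $\Car\tilde\zeta=\zeta$ and $v(\tilde\zeta)\geq r-p\Delta$. Then $\eta=\eta_1-e\tilde\zeta$ is closed and killed by $\Car$, so it is exact. We have $z=e\eta$ and $v(\eta)\geq r-p\Delta=v(z)-m(p+1)\Delta$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $D^*$ denote either $\Omega_L^*$ or $Z_L^*$.
\begin{enumerate}
\item[(a)] Let $c\in D^j\otimes S_{1,m'}$ with $j\leq2$ and $ee'c=0$. Then $c=e\xi+e'\xi'$ with $\xi\in D^{j-1}\otimes S_{0,m'}$ and $\xi'\in D^{j-1}\otimes S_{1,m'-1}$. We can take $v(\xi)$ and $v(\xi')$ to be at least $v(c)-3\Delta$ if $D=\Omega$, and at least $v(c)-(2m'+2)(p+1)\Delta$ if $D=Z$.
\item[(b)] Let $\xi\in D^j\otimes S_{0,1}$ and $\xi'\in D^j\otimes S_{1,0}$ with $j\leq1$ and $e\xi+e'\xi'=0$. Then $(\xi,\xi')=(e'c,ec)$ for some $c\in D^{j-1}$. In particular $\xi=\xi'=0$ if $j=0$.
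\end{enumerate}
\end{lemma}

\begin{proof}
(a) We apply Lemma~\ref{lem:div} repeatedly. First, $e'c=ec_1$ with $c_1\in D^j\otimes S_{0,m'+1}$. The element $e'c_1$ is killed by $e$ and has degree $0$ in the $x_i$, so it vanishes. Hence $c_1=e'c_2$. Now $e'(c+ec_2)=ec_1-ec_1=0$, so $c+ec_2=e'\xi'$. Take $\xi=-c_2$. We have made three divisions, in degrees $1$, $m'+1$ and $m'$. This gives the bounds.

(b) Multiplying the relation by $e'$ shows that $e'\xi$ is killed by $e$. It has degree $0$ in the $x_i$, so it vanishes, and therefore $\xi=e'c$. Then $e'(\xi'-ec)=e'\xi'+e\xi=0$. Since $\xi'-ec$ has degree $0$ in the $y_i$, it vanishes.
\end{proof}

\begin{corollary}\label{cor:pole}
Let $\beta\in\nu^3(L)\otimes S_{2,2}$ satisfy $e\beta=e'\beta=0$. Then there are $\eta\in Z^1_L\otimes S_{1,1}$, $h\in L\otimes S_{0,1}$ and $h'\in L\otimes S_{1,0}$ such that
\begin{equation}\label{eq:beta}
\beta=ee'\eta,\qquad\wp\eta=eh+e'h',
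\end{equation}
and such that $v(h)\geq-M\Delta$. For any two solutions of \eqref{eq:beta}, the components $h$ differ by an element of $\wp(L^p)\otimes S_{0,1}$.
\end{corollary}

\begin{proof}
We have $v(\beta)\geq0$ by Lemma~\ref{lem:val}(d). By Lemma~\ref{lem:div}(b), $\beta=ec$ with $c\in Z^2_L\otimes S_{1,2}$ and $v(c)\geq-2(p+1)\Delta$. Since $ee'c=0$, Lemma~\ref{lem:two}(a) gives $c=e\xi+e'\eta$ with $\eta$ closed and $v(\eta)\geq-8(p+1)\Delta$. Thus $\beta=ee'\eta$.

Now $v(\wp\eta)\geq-8(p+1)\Delta$ and $ee'\wp\eta=\wp\beta=0$. Lemma~\ref{lem:two}(a) with $D=\Omega$ gives $h$ and $h'$ with $v(h)\geq-(8p+11)\Delta$.

By Lemma~\ref{lem:two}(a) with $D=Z$, two choices of $\eta$ differ by $ef+e'f'$, where $f$ and $f'$ have coefficients in $L^p$. By Lemma~\ref{lem:two}(b), the corresponding elements $h$ differ by $\wp f$.
\end{proof}

\section{Rational curves on groups of logarithmic forms}
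In this section $F$ is a field finitely generated over a perfect field, $X$ is a smooth projective geometrically connected curve over $F$, and $K=F(X)$. We fix $\alpha_i,\alpha_i'\in\nu^1(F)$, $1\leq i\leq n$, and assume that each of the two families is linearly independent over $F$. Since $K/F$ is separable, each family stays independent in $\Omega^1_K$.

We begin by making $\nu^j$ into an algebraic group. Let $\omega_1,\dots,\omega_r$ be a basis of $Z^j_K$ over $K^p$. Let $V_j\subset\G_a^r$ be the $K$-subgroup defined by the system of $p$-polynomial equations
\begin{equation}\label{eq:V}
\sum_s\lambda_s^p\,\omega_s=\sum_s\lambda_s\,\Car\omega_s .
\end{equation}
For every field $L\supset K$, the rule $\lambda\mapsto\sum_s\lambda_s^p\omega_s$ defines a homomorphism $V_j(L)\to\nu^j(L)$. If $L/K$ is separable algebraic, then $Z^j_L=Z^j_K\otimes_{K^p}L^p$ and this homomorphism is bijective. We use it to identify the two groups in that case.

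\begin{lemma}\label{lem:V}
The groups $V_j$ are smooth and wound. The product of forms is induced by a bi-additive morphism $V_i\times V_j\to V_{i+j}$. The group $V_1$ is unirational.
\end{lemma}

\begin{proof}
The forms $\Car\omega_s$ span $\Omega^j_K$, so the linear part of \eqref{eq:V} is surjective and $V_j$ is smooth. Suppose that \eqref{eq:V} has a solution in $K[T]^r$ of degree $m>0$. The coefficient of $T^{pm}$ then gives a non-trivial $K^p$-linear relation among the $\omega_s$, which is impossible. So $V_j$ is wound.

The product of closed forms is $K^p$-bilinear, hence $K$-bilinear in the coordinates $\lambda$. The resulting morphism carries $V_i\times V_j$ into $V_{i+j}$, because it does so on the dense set of $K_s$-points.

Let $(m_q)$ be a basis of $K$ over $K^p$, and put $g=\sum_qT_q^pm_q$ with indeterminates $T_q$. The closed form $g^{p-1}dg$ is a polynomial in the $T_q^p$ with coefficients in $Z^1_K$. Hence
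\[
\dlog g=g^{-p}\cdot g^{p-1}dg=\sum_s(f_s/g)^p\omega_s
\]
for some polynomials $f_s$ in the $T_q$ over $K$. The functions $f_s/g$ define a morphism from the open set $\{g\neq0\}$ of an affine space to $V_1$. It is surjective on $K_s$-points, since $\nu^1(K_s)=\dlog K_s^*$ and $(m_q)$ is also a basis of $K_s$ over $K_s^p$. It is therefore dominant.
\end{proof}

For a finite-dimensional $\F_p$-vector space $W$, the group $V_j\otimes W$ is a product of copies of $V_j$. Let $A$ and $A'$ be the images of the homomorphisms
\[
e\colon V_1\otimes S_{1,0}\to V_2\otimes S_{2,0},\qquad e'\colon V_1\otimes S_{0,1}\to V_2\otimes S_{0,2}.
\]
Let $B\subset V_4\otimes S_{2,2}$ be the smooth closed subgroup generated by the image of the product morphism $A\times A'\to V_4\otimes S_{2,2}$. It is dominated by a power of $A\times A'$. By Lemma~\ref{lem:V}, the groups $A$, $A'$ and $B$ are smooth, connected, wound and unirational. Multiplication by $e$ and by $e'$ kills the generators of $B$, so it kills $B$.

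The next lemma is an application of Weil reciprocity, of a kind familiar from the study of $R$-equivalence on tori.

\begin{lemma}\label{lem:norms}
Every $R$-trivial element of $B(K)$ is a sum of elements of the form $\Tr_{L/K}(\beta\dlog u)$. Here $L$ is the residue field of a closed point of $\PP^1_K$, $u\in L^*$, and $\beta\in\nu^3(L)\otimes S_{2,2}$ satisfies $e\beta=e'\beta=0$.
\end{lemma}

\begin{proof}
It is enough to treat $\varphi(0)-\varphi(\infty)$, where $\varphi\in B(K(T))$ is regular at $0$ and $\infty$. Let $\omega\in\nu^4(K(T))\otimes S_{2,2}$ be the image of $\varphi$. Then $e\omega=e'\omega=0$.

For a closed point $P$ of $\PP^1_K$, let $\partial_P$ be the residue map of Milnor $K$-theory modulo $p$. On forms, it takes the coefficient of $\dlog\pi$, written on the left, and reduces it modulo the uniformizer $\pi$. The reciprocity law \cite[Chapter 7]{GS} states that
\[
\sum_P\Tr_{K(P)/K}\,\partial_P\big((\dlog T)\,\omega\big)=0 .
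\]
The terms at $0$ and $\infty$ are $\varphi(0)$ and $-\varphi(\infty)$. At any other point $P$ the residue is $\pm\beta\dlog T(P)$, where $\beta=\partial_P\omega$. Finally $e\beta=-\partial_P(e\omega)=0$, and likewise $e'\beta=0$.
\end{proof}

By an \emph{inertia field} we mean the fraction field $E\subset K_s$ of a strict henselization of $X$ at a closed point. It is a valued field in the sense of Section~1. Its valuation ring is excellent, so Lemma~\ref{lem:trace} applies to every finite extension of $E$.

Let $\kappa$ be the residue field of a closed point on a smooth curve over a field $F_1$. Then $\dim\Omega^1_{\kappa/F_1}\leq1$ and $\dim\Omega^1_\kappa=\dim\Omega^1_{F_1}$. Hence
\begin{equation}\label{eq:drop}
\dim_\kappa\ker\big(\Omega^1_{F_1}\otimes_{F_1}\kappa\to\Omega^1_\kappa\big)\leq1 .
\end{equation}
We apply this to $X$. For an inertia field $E$, the space $\Lambda^1_E/\pi\Lambda^1_E$ contains the module of differentials of the residue field, compatibly with $\dlog$ of units. So $n-1$ of the forms $\alpha_i$ are part of an $O_E$-basis of $\Lambda^1_E$. The same holds for the forms $\alpha_i'$. In particular $\Delta_E=0$.

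\begin{definition}\label{def:tame}
An element $b\in\nu^4(K)\otimes S_{2,2}$ is \emph{tame} if there are $\zeta\in Z^2_K\otimes S_{1,1}$, $\gamma\in\Omega^1_K\otimes S_{0,1}$ and $\gamma'\in\Omega^1_K\otimes S_{1,0}$ such that
\[
b=ee'\zeta,\qquad\wp\zeta=e\gamma+e'\gamma',
\]
and such that $\gamma\in\wp(Z^1_E)\otimes S_{0,1}$ for every inertia field $E$.
\end{definition}

The tame elements form a subgroup. The fields $L$ of Lemma~\ref{lem:norms} may have places at which $\Delta$ is arbitrarily large. We have chosen $n$ so that the trace absorbs the poles that arise there.

\begin{proposition}\label{prop:tame}
Every $R$-trivial element of $B(K)$ is tame.
\end{proposition}

\begin{proof}
It suffices to show that an element $b=\Tr_{L/K}(\beta\dlog u)$ as in Lemma~\ref{lem:norms} is tame. By \eqref{eq:drop} for $\PP^1_K$, each of our two families spans a subspace of $\Omega^1_L$ of dimension at least $n-1$. Corollary~\ref{cor:pole}, for the trivial valuation, gives a solution $(\eta,h,h')$ of \eqref{eq:beta} over $L$. Put
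\[
\zeta=\Tr_{L/K}(\eta\dlog u),\qquad\gamma=\Tr_{L/K}(h\dlog u),\qquad\gamma'=\Tr_{L/K}(h'\dlog u).
\]
Then $\zeta$ is closed, $b=ee'\zeta$ and $\wp\zeta=e\gamma+e'\gamma'$.

Let $E$ be an inertia field, with $[E:E^p]=p^N$. The algebra $L\otimes_KE$ is a product of fields, and $\gamma$ is the sum of the traces from its factors. Fix one factor $L_1$. We must show that $\Tr_{L_1/E}(h\dlog u)$ has coefficients in $\wp(Z^1_E)$.

The field $L_1$ is separable algebraic over $L$, so $\Delta=\Delta_{L_1}$ is finite. Corollary~\ref{cor:pole} over $L_1$ gives
\[
h=h_1+\wp f,\qquad v_{L_1}(h_1)\geq-M\Delta,\qquad f\in L_1^p\otimes S_{0,1}.
\]
The term $\wp f$ contributes $\wp\Tr_{L_1/E}(f\dlog u)$, which is of the required form.

For the term $h_1$, choose a basis of $\Lambda^1_E$ that contains $n-1$ of the $\alpha_i$. A product of $N-1$ distinct basis elements involves at least $n-2=4M$ of the $\alpha_i$. Grouping them in fours, we see that its valuation in $L_1$ is at least $M\cdot\min v_{L_1}(\alpha_{i_1}\alpha_{i_2}\alpha_{i_3}\alpha_{i_4})$. This bound therefore holds on all of $\Lambda_E^{N-1}$. The same argument applies to the $\alpha_i'$. Hence $v_{L_1}\geq M\Delta$ on $\Lambda^{N-1}_E$, and Lemma~\ref{lem:trace} shows that $\Tr_{L_1/E}(h_1\dlog u)$ has coefficients in $\Lambda^1_E$.

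Finally, $\Lambda^1_E\subset\wp(Z^1_E)$. Indeed, $O_E$ is strictly henselian, so every $c\in O_E$ can be written as $z^p-z$ with $z\in O_E$, and then $c\dlog t_i=\wp(z^p\dlog t_i)$.
\end{proof}

\section{Main theorem}
We now choose the curve and the forms. Let $k_0$ be a perfect field over which there is an elliptic curve $X'$ with a rational point $Q$ of order $p$. Let $X=X'/\langle Q\rangle$. The isogeny $\rho\colon X'\to X$ is an \'etale cyclic covering of degree $p$, and both curves are ordinary. Let $\sigma$ generate the covering group. Put
\[
F=k_0(P_1,\dots,P_n,s,u_1,\dots,u_n),\qquad K=F(X),
\]
where $(P_1,\dots,P_n)$ is the generic point of $X'^n$ and $s,u_1,\dots,u_n$ are indeterminates. The transcendence degree of $K/k_0$ is $2n+2=64p+94$.

Let $\Gamma=\Gal(K_s/K)$. Let $\chi\colon\Gamma\to\F_p$ be the character of $F(X')/K$, normalized by $\sigma$. Choose $w\in F_s$ with $w^p-w=s$, and put $\chi'(g)=gw-w$ for $g\in\Gamma$. Both characters are non-zero, and both vanish on $\Gal(K_s/E)$ for every inertia field $E$.

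\begin{lemma}\label{lem:data}
There are two $F$-linearly independent families $(\alpha_i)$ and $(\alpha_i')$ in $\nu^1(F)$, and elements $\theta\in\nu^1(K_s)\otimes S_{1,0}$ and $\theta'\in\nu^1(K_s)\otimes S_{0,1}$, such that
\[
g\theta=\theta+\chi(g)e,\qquad g\theta'=\theta'+\chi'(g)e'\qquad\text{for all }g\in\Gamma .
\]
\end{lemma}

\begin{proof}
In the group ring $\F_p[\sigma]$ we have
\[
(\sigma-1)\Big(-\sum_{j=0}^{p-1}j\sigma^j\Big)=\sum_{j=0}^{p-1}\sigma^j .
\]
So if $a$ is the norm of $f$ in a cyclic extension of degree $p$, then $\dlog a$ is of the form $(\sigma-1)\vartheta$ with $\vartheta$ logarithmic. It therefore suffices to find $a_i,a'_i\in F^*$ that are norms from $F(X')$ and from $K(w)$ respectively, such that the families $\alpha_i=\dlog a_i$ and $\alpha_i'=\dlog a'_i$ are independent.

Take $a_i'=s+u_i^p-u_i$, the norm of $w+u_i$. The forms $da_i'=ds-du_i$ are independent.

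Let $k_i=k_0(P_i)$, and let $D_i=(P_i)-(0)$, a divisor on $X'_{k_i}$. Translations act trivially on $\mathrm{Pic}^0$, so $(\sigma-1)D_i=\divi f_i$ for some $f_i\in k_i(X')^*$. The norm $a_i$ of $f_i$ has trivial divisor, so $a_i\in k_i^*$.

Suppose that $a_i=c^p$ with $c\in k_i$. By Hilbert's Theorem 90, $f_i/c=\sigma(f)/f$ for some $f\in k_i(X')^*$. Then $D_i-\divi f$ is $\sigma$-invariant, so it is the pull-back of a divisor of degree $0$ on $X_{k_i}$. Hence $P_i$ lies in the image of $X(k_i)$ under the dual isogeny of $\rho$. This is impossible, because $P_i$ is the generic point and the dual isogeny has degree $p$. So $da_i\neq0$ in $\Omega^1_{k_i}$. The points $P_i$ are independent generic points, so the forms $da_i$ are linearly independent in $\Omega^1_F$.
\end{proof}

We apply Section~2 to these data. The elements $e\theta$ and $e'\theta'$ are fixed by $\Gamma$, because $e^2=e'^2=0$. Thus
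\[
e\theta\in A(K),\qquad e'\theta'\in A'(K),\qquad b_0:=ee'\theta\theta'=-(e\theta)(e'\theta')\in B(K).
\]

\begin{proposition}\label{prop:wild}
The element $b_0$ is not tame.
\end{proposition}

\begin{proof}
Suppose that $\zeta,\gamma,\gamma'$ are as in Definition~\ref{def:tame} for $b_0$. We shall construct an unramified cochain whose coboundary is $\chi'\cup\chi$ up to sign, and then show that no such cochain exists.

a) We work over $K_s$, with the trivial valuation. The closed form $\zeta-\theta\theta'$ is killed by $ee'$. By Lemma~\ref{lem:two}(a),
\begin{equation}\label{eq:xi}
\zeta-\theta\theta'=e\xi+e'\xi',\qquad\xi\in Z^1_{K_s}\otimes S_{0,1},\quad\xi'\in Z^1_{K_s}\otimes S_{1,0}.
\end{equation}
Applying $\wp$ and Lemma~\ref{lem:two}(b), we get $\wp\xi-\gamma=e'c$ with $c\in K_s$. Write $c=z^p-z$, and replace $(\xi,\xi')$ by $(\xi-e'z^p,\xi'-ez^p)$. This preserves \eqref{eq:xi}, and now $\wp\xi=\gamma$.

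For $g\in\Gamma$ we have $g(\theta\theta')-\theta\theta'=\chi(g)e\theta'-\chi'(g)e'(g\theta)$. Since $g\zeta=\zeta$, equation \eqref{eq:xi} gives
\[
e\big(\xi-g\xi-\chi(g)\theta'\big)+e'\big(\xi'-g\xi'+\chi'(g)\,g\theta\big)=0 .
\]
By Lemma~\ref{lem:two}(b) with $D=Z$, there is a unique $\psi(g)\in K_s^p$ such that
\begin{equation}\label{eq:psi}
\xi-g\xi=\chi(g)\theta'+\psi(g)e' .
\end{equation}
Both $\xi-g\xi$ and $\theta'$ are killed by $\wp$, so $\psi(g)\in\F_p$. The function $\psi$ is continuous. The identity $\xi-gg_1\xi=(\xi-g\xi)+g(\xi-g_1\xi)$ gives
\begin{equation}\label{eq:heis}
\psi(gg_1)=\psi(g)+\psi(g_1)+\chi'(g)\chi(g_1)\qquad(g,g_1\in\Gamma).
\end{equation}

b) Let $E$ be an inertia field and $I=\Gal(K_s/E)$. We claim that $\psi$ vanishes on $I$.

Write $\gamma=\wp\xi_0$ with $\xi_0\in Z^1_E\otimes S_{0,1}$, and put $\lambda=\xi-\xi_0$. Then $\wp\lambda=0$, and by \eqref{eq:psi} we have $\lambda-g\lambda=\psi(g)e'$ for $g\in I$. So $e'\lambda$ is fixed by $I$. It therefore lies in $\nu^2(E)\otimes S_{0,2}$, and $v_E(e'\lambda)\geq0$.

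Since $\Delta_E=0$, Lemma~\ref{lem:div}(b) gives $e'\lambda=e'\eta$ with $\eta\in Z^1_E\otimes S_{0,1}$ and $v_E(\eta)\geq0$. Then $e'\wp\eta=0$, so Lemma~\ref{lem:div}(a) gives $\wp\eta=e'h$ with $h\in O_E$. On the other hand, Lemma~\ref{lem:div}(b) over $K_s$ gives $\eta-\lambda=e'z^p$ for some $z\in K_s$. Applying $\wp$, we find $z^p-z=h$. As $O_E$ is strictly henselian, $z\in E$. Hence $\lambda$ is fixed by $I$, which proves the claim.

c) Let $\Gamma_0=\Gal(K_s/F_s(X))$. The character $\chi'$ vanishes on $\Gamma_0$, so $\psi|_{\Gamma_0}$ is a homomorphism by \eqref{eq:heis}. By b), it is unramified at every closed point, so it lies in $H^1_{\text{\'et}}(X_{F_s},\F_p)$. For an ordinary elliptic curve this group has order $p$, and here it is generated by $\chi|_{\Gamma_0}$. Thus $\psi|_{\Gamma_0}$ is a multiple of $\chi|_{\Gamma_0}$. In particular it is invariant under conjugation by $\Gamma$.

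Choose $g\in\Gamma$ with $\chi'(g)=1$ and $g_0\in\Gamma_0$ with $\chi(g_0)=1$. Applying \eqref{eq:heis} to both sides of $gg_0=(gg_0g^{-1})g$, we obtain $\psi(gg_0g^{-1})=\psi(g_0)+1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k_1$ be a perfect field of characteristic $p>0$, and let $k=k_1(t_1,\dots,t_N)$ be a rational function field with $N\geq64p+94$. There is a smooth connected unirational wound unipotent $k$-group $G$ such that $G(k)/R$ contains the group of upper unitriangular $3\times3$ matrices over $\F_p$. In particular, $G(k)/R$ is not abelian.
\end{theorem}

\begin{proof}
Ordinary elliptic curves exist over $\overline{\F}_p$, so we can take $k_0$ to be a finite extension of $k_1$. Adjoining further indeterminates to $F$ changes nothing in the arguments above. We may thus assume that $K$ has transcendence degree $N$ over $k_1$.

Let $U$ be the $K$-variety $A\times A'\times B$, with the group law
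\[
(a_1,a_1',b_1)\cdot(a_2,a'_2,b_2)=(a_1+a_2,\ a_1'+a_2',\ b_1+b_2+a_1a_2').
\]
It is a central extension of $A\times A'$ by $B$. It is smooth, connected, unipotent, wound and unirational, because $A$, $A'$ and $B$ are. The points
\[
(i\,e\theta,\ j\,e'\theta',\ -l\,b_0),\qquad i,j,l\in\F_p,
\]
form a homomorphic image of the unitriangular group $H$ of order $p^3$. A generator of the centre of $H$ is sent to $(0,0,b_0)$.

If this point were $R$-trivial in $U$, then projecting to the variety $B$ would show that $b_0$ is $R$-trivial in $B$. This is excluded by Propositions~\ref{prop:tame} and~\ref{prop:wild}. Every non-trivial normal subgroup of $H$ contains the centre, so $H\to U(K)/R$ is injective.

Since $k_1$ is perfect, $K$ has a separating transcendence basis over $k_1$. So we may regard $K$ as a finite separable extension of $k$. Let $G=\mathrm{R}_{K/k}(U)$ be the Weil restriction. It is again smooth, connected, unipotent, wound and unirational, and $G(k)=U(K)$. A rational map $\PP^1_k\dashrightarrow G$ defined at $0$ and $\infty$ gives a rational map $\PP^1_K\dashrightarrow U$ with the same values at these two points. So the injection $H\to U(K)/R$ factors through $G(k)/R$, and $H\to G(k)/R$ is injective as well.
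\end{proof}

\begin{remarks}
(1) In the group $G(k)$ of Theorem~\ref{thm:main} there are conjugate elements that are not $R$-equivalent. Moreover, no family of homomorphisms to abelian groups can separate the $R$-equivalence classes. The description of $G(k)/R$ as a Galois cohomology group of a commutative group, known for tori \cite{CS}, therefore has no analogue for unirational groups in general.

(2) There is no unipotent example when $[k:k^p]\leq p$, and in particular none over a local or global function field. Indeed, let $G$ be a unirational unipotent group over such a field, and let $G_s$ be its maximal split subgroup. The wound quotient $G/G_s$ is commutative by \cite{Ro}. As a variety, $G$ is the product of $G/G_s$ and an affine space. So $G(k)/R=(G/G_s)(k)/R$ is abelian.
\end{remarks}

We have not tried to optimize the bound on $N$, and our method only reaches nilpotency class $2$. Apart from the reductive case, this leaves two questions.

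\begin{question}
Is there a unirational group $G$ over $k=\F_p(t_1,t_2)$ with $G(k)/R$ non-abelian?
\end{question}

\begin{question}
Does every finite $p$-group embed in $G(k)/R$ for some unirational group $G$ over a field $k$ of characteristic $p$?
\end{question}

\end{document}
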